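# Stability of Bernoulli's lemniscate and infinitely many stable expanders for the free elastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lemniscate of Bernoulli and all its multiple covers are asymptotically stable under the free elastic flow. For the simple lemniscate this was conjectured by Miura and Wheeler. In every nonzero turning number we construct infinitely many further stable expanders. This disproves two conjectures of Andrews and Wheeler: that circles and lemniscates are the only stable solutions, and that they attract generic initial data. Half of each of these curves attracts an open set of data for the free boundary flow between parallel lines. For that flow we also prove a sharp dichotomy below the energy of Euler's rectangular elastica, and disprove the conjectured convergence threshold $2\pi$.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. An immersed curve has unit tangent $\tau$, normal $\nu=i\tau$, curvature $k$, length $L$ and bending energy $E=\frac12\int k^2ds$. The *free elastic flow* is the $L^2$-gradient flow of $E$:
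$$\partial_t\gamma=-F\nu,\qquad F=k_{ss}+\tfrac12k^3 .$$
We work up to reparametrisation. Fix the normalisation $\sigma=15/2$. An *expander* is a curve $\Gamma$ with
$$F+\sigma\langle\Gamma,\nu\rangle=0 .$$
It generates the solution $\rho(t)\Gamma$, where $\rho(t)=(1+30t)^{1/4}$.

Call a closed expander $\Gamma$ *stable* if there is $\delta>0$ with the following property. For every smooth $\gamma_0$ sufficiently $C^4$-close to $\Gamma$ there is $\varphi\in\mathbb R$ such that
$$\|\gamma(t)/\rho(t)-e^{i\varphi}\Gamma\|_{C^j}=O(t^{-\delta})\quad\text{for every }j.$$

The *free boundary flow* is the same equation on the space $\mathcal X$ of smooth immersed arcs that run from $\{\operatorname{Re}z=-1\}$ to $\{\operatorname{Re}z=1\}$, meet both lines perpendicularly, and have $k_s=0$ at both ends.

### Previous results

For closed curves the flow exists for all time [DKS]. Circles and the lemniscate of Bernoulli [E+] are expanders.

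Miura and Wheeler [MW] proved that multiply covered circles are stable. Andrews and Wheeler [AW1] weakened the closeness hypothesis, and Novaga [N] found an explicit invariant energy sublevel around the circle. To my knowledge, no other closed expander was known to be stable. Stability of the lemniscate is conjectured in [MW, §1.2].

Andrews and Wheeler [AW2] constructed infinitely many "jellyfish" expanders, which they expect to be unstable. They conjectured that:

- the only stable solutions are multiply covered circles and lemniscates (Conjecture 1.4(b));
- generic solutions converge to one of these (Conjecture 1.5).

For the free boundary flow with $\int k\,ds=0$, Wheeler and Wheeler [WW] proved convergence to a segment when $LE\le\pi/2$. They conjectured that $LE<2\pi$ suffices. Deckelnick, Grunau, Nürnberg, Wheeler and Wheeler [D+] reached $1.9615\,\pi$ and gave numerical evidence against the conjecture. They also observed numerically that growing solutions approach half a lemniscate.

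### New results

Let $\beta$ be the lemniscate, parametrised by arclength as in §2, and let $2\varpi$ be its length.

**Theorem 1.** There are $\alpha_0>0$ and a smooth family of expanders $\Gamma_\alpha:\mathbb R\to\mathbb C$, $|\alpha|<\alpha_0$, with $\Gamma_0=\beta$ and
$$\Gamma_\alpha(u+2\varpi)=e^{i\alpha}\Gamma_\alpha(u),\qquad \Gamma_\alpha(\varpi-u)=\overline{\Gamma_\alpha(u)},\tag{1}$$
such that the following holds. Let $\omega\in\mathbb Z$ and $n\ge1$ be integers with $|2\pi\omega/n|<\alpha_0$. Then
$$\Gamma_{\omega,n}:=\Gamma_{2\pi\omega/n}:\ \mathbb R/2n\varpi\mathbb Z\to\mathbb C$$
is a **stable** closed expander, with turning number $\omega$ and exactly $2n$ inflection points.

The curve $\Gamma_{0,n}$ is the $n$-fold lemniscate, so the Miura–Wheeler conjecture holds, for every cover.

For $\omega\ne0$, the curve $\Gamma_{\omega,n}$ is a slowly precessing figure eight. It is not a covered circle, since it has inflection points. It is not a covered lemniscate, since its turning number is nonzero. Different $n$ give non-similar curves, and each attracts an open set of data. Hence **Conjecture 1.4(b) of [AW2], and Conjecture 1.5 for the elastic flow, are false in every nonzero turning number.**

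**Theorem 2.** For each $(\omega,n)$ as in Theorem 1, there is a nonempty $C^4$-open set of data in $\mathcal X$ for which $\gamma(t)/\rho(t)$ converges smoothly, at a rate $O(t^{-\delta})$, to the arc
$$-i\,\Gamma_{\omega,n}(u+\varpi/2),\qquad 0\le u\le n\varpi.$$

The case $(\omega,n)=(0,1)$ is the half-lemniscate observed in [D+].

Call $\gamma\in\mathcal X$ a *graph* if $\operatorname{Re}\tau>0$ everywhere. Let $\gamma_*\in\mathcal X$ be a half-period of Euler's rectangular elastica. It is stationary, it has $LE=2\pi$, and its energy is
$$E_*=\Big(\int_0^{\pi/2}\sqrt{\cos\theta}\,d\theta\Big)^2 .$$

**Theorem 3.**

(a) Let $\gamma_0\in\mathcal X$ have $E<E_*$. If $\gamma_0$ is a graph, its flow converges to a horizontal segment. Otherwise $L(t)\to\infty$.

(b) Arbitrarily $C^\infty$-close to $\gamma_*$ there are data in $\mathcal X$ with $\int k\,ds=0$ and $LE<2\pi$ for which $L(t)\to\infty$.

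The curve $\gamma_*$ shows that the bound in (a) is sharp. Part (b) disproves the $2\pi$ conjecture. We do not classify all stable expanders, and the asymptotic shape for arbitrary data [D+, Conjecture 3] remains open.

**Method.** The linearisation at the lemniscate is a non-self-adjoint fourth-order operator, and we must control it for every Floquet exponent. Explicit sum-of-squares identities show that it has at most one eigenvalue in the closed left half-plane. An exact monodromy computation shows that no eigenvalue crosses zero as the exponent varies. It also gives the nondegeneracy that lets stability persist along the family $\Gamma_\alpha$. No numerical computation is used.

## 2. The linearised operator

In §§2, 3 and 6, primes denote arclength derivatives. Under a normal variation $v\nu$, the first variation of $F$ is [D+, Appendix B]
$$Hv=v''''+\tfrac52(k^2v')'+\big(3k'^2+4kk''+\tfrac32k^4\big)v .\tag{2}$$
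The variation of $\nu$ is $-v'\tau$. So the linearisation of the expander equation at $\Gamma$ is
$$\mathcal L_\Gamma v=Hv+\sigma\big(v-\langle\Gamma,\tau\rangle v'\big).$$
Rotation invariance gives $\mathcal L_\Gamma\langle\Gamma,\tau\rangle=0$.

Let $r$ be the lemniscatic sine, defined by $r''=-2r^3$, $r(0)=0$, $r'(0)=1$. Then $r'^2=1-r^4$. The function $r$ is odd, increases from $0$ to $1$ on $[0,\varpi/2]$, and satisfies $r(s+\varpi)=-r(s)$. The lemniscate is
$$\beta=re^{i\phi},\qquad \phi(s)=\int_{\varpi/2}^s r .$$
Differentiation gives $\beta'=(r'+ir^2)e^{i\phi}$ and $\beta''=3ir\beta'$. Hence $|\beta'|=1$ and
$$k=3r,\qquad \langle\beta,\nu\rangle=-r^3,\qquad \langle\beta,\tau\rangle=rr',\qquad F=\tfrac{15}2r^3 .$$
Thus $\beta$ is an expander, and it satisfies (1) with $\alpha=0$.

Put $x=r^2\in[0,1]$ and $p=rr'$. Both are $\varpi$-periodic, $x$ is even, $p$ is odd, and
$$x'=2p,\qquad p'=1-3x^2,\qquad p^2=x(1-x^2).$$
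The operator $\mathcal L=\mathcal L_\beta$ is
$$\mathcal Lv=v''''+\tfrac{45}2xv''+\tfrac{75}2pv'+\big(\tfrac{69}2+\tfrac{45}2x^2\big)v,\qquad \mathcal Lp=0 .$$

For $\mu\in\mathbb R$, let $\mathcal L_\mu$ be $\mathcal L$ acting on complex functions with
$$v(s+\varpi)=e^{i\mu}v(s),\tag{3}$$
with the norm of $L^2(0,\varpi)$. Integration by parts gives
$$Q[v]:=\operatorname{Re}\langle\mathcal L_\mu v,v\rangle=\int_0^\varpi |v''|^2-\tfrac{45}2x|v'|^2+\big(\tfrac{153}4+\tfrac{45}4x^2\big)|v|^2\,ds .$$

We use the following standard facts for these operators and for their perturbations in §4 [K, Chapters IV and VII]. They have compact resolvent. After conjugation by $e^{i\mu s/\varpi}$ they have a fixed domain and depend smoothly on the parameters. By Gårding's inequality, their eigenvalues in any half-plane $\{\operatorname{Re}\lambda\le\eta\}$ are bounded, locally uniformly in the parameters. So the number of these eigenvalues, counted with algebraic multiplicity, is locally constant as long as none lies on the boundary line. Algebraically simple eigenvalues vary smoothly.

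## 3. The spectrum at the lemniscate

### 3.1 Three inequalities

Let $A,B,V$ be real functions and set $C=AB-B'$. Expanding both sides verifies the identity
$$\begin{aligned}|v''|^2-\tfrac52k^2|v'|^2+V|v|^2&+\big(A|v'|^2+2B\operatorname{Re}(v\bar v')+C|v|^2\big)'\\&=|v''+Av'+Bv|^2+P|v'|^2+R|v|^2,\end{aligned}\tag{4}$$
where
$$P=A'-A^2+2B-\tfrac52k^2,\qquad R=V+C'-B^2 .$$

**Lemma 4.** Let $v$ be smooth and satisfy (3).

1. Always, $Q[v]\ge-\frac{29}5\|v\|^2$.
2. If $v'(0)=0$, then $Q[v]\ge\frac{95}{16}\|v\|^2$.
3. If $\mu=\pi$ and $v$ is odd, then $Q[v]\ge\frac{27}2\|v\|^2$.

*Proof.* We integrate (4) over $(0,\varpi)$ with $\frac52k^2=\frac{45}2x$ and $V=\frac{153}4+\frac{45}4x^2$. When $A$ and $B$ are smooth and $\varpi$-periodic, the boundary terms cancel.

(1) Put $y=1+x$ and $h=p/y$. Then
$$y'=2hy,\qquad h'=\frac2y-y,\qquad h^2=3-y-\frac2y .$$
Take $A=-3h$ and $B=\frac94+\frac{21}4y-\frac6y$. Then $A'-A^2=12y-27+\frac{12}y$, so $P=0$. Moreover
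$$C=h\Big(\frac6y-\frac{27}4-\frac{105}4y\Big),\qquad C'=\frac{315}4y^2-\frac{603}4y+\frac{117}2-\frac{99}{2y}+\frac{36}{y^2}.$$
This gives
$$R=\frac{63}2-72x+\frac{999}{16}x^2-\frac{45}{2(1+x)} .$$
Since $\frac1{1+x}\le1-\frac x2$ on $[0,1]$,
$$R\ge9-\frac{243}4x+\frac{999}{16}x^2\ge-\frac{855}{148}>-\frac{29}5 .$$

(2) Take $A=-r'/r$ and $B=\frac{41}4x$. Then $A'-A^2=2x$ and $C=-\frac{123}4p$. Hence
$$P=0,\qquad R=\frac{15}2-\frac{25}{16}x^2\ge\frac{95}{16}.$$
At $s=0$ and $s=\varpi$, the function $A$ has a simple pole, while $v'$, $B$ and $C$ vanish. So the boundary terms vanish.

(3) Take $A=0$ and $B=12x$. Then $P=\frac32x\ge0$ and $R=\frac{57}4-\frac{243}4x^2\ge-\frac{93}2$. With $S=\partial_s^2+12x$, it suffices to show $\|Sv\|^2\ge60\|v\|^2$.

The function $v$ is odd about $0$ and even about $\varpi/2$. So consider $S$ on $(0,\varpi/2)$ with Dirichlet–Neumann conditions. We have $Sr=10r^3$ and $Sr^3=6r$. Therefore $\sqrt6\,r\pm\sqrt{10}\,r^3$ are eigenfunctions, with eigenvalues $\pm\sqrt{60}$. They have no interior zero and one interior zero, respectively. By Sturm's oscillation theorem these eigenvalues are consecutive. The self-adjoint operator $S$ thus has no spectrum in $(-\sqrt{60},\sqrt{60})$. ∎

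### 3.2 The exact Floquet multipliers

**Lemma 5.** On the four-dimensional space $\mathcal V$ of complex solutions of $\mathcal Lv=0$, the shift $v\mapsto v(\cdot+\varpi)$ has eigenvalues $1,1,\kappa,\kappa^{-1}$, where
$$\kappa+\kappa^{-1}=2+4\cos\psi,\qquad \psi=\frac\pi2\sqrt{\frac{23}2}.$$
In particular $|\kappa|\neq1$.

The argument is modelled on the rigidity of hypergeometric monodromy (Levelt; see [BH]), but is self-contained.

*Proof.* On $0<s<\varpi/2$ use the variable $z=r^4\in(0,1)$, and put $\vartheta=4z\partial_z$. We have
$$(r^m)''=m(m-1)r^{m-2}-m(m+1)r^{m+2},\qquad p\,\partial_s=(1-z)\vartheta.$$
It follows that $\mathcal L=z^{-1}a(\vartheta)+b(\vartheta)+z\,c(\vartheta)$, where
$$\begin{aligned}a(m)&=m(m-1)(m-2)(m-3),\\ b(m)&=-2m^4+\tfrac{25}2m^2+15m+\tfrac{69}2,\\ c(m)&=(m^2-9)\big((m+3)^2-\tfrac{23}2\big).\end{aligned}$$
The coefficient of $\vartheta^4$ is $(1-z)^2/z$. So in the complex $z$-plane the equation is singular only at $0$, $1$ and $\infty$. Let $M_0,M_1\in GL(\mathcal V)$ be analytic continuation along the standard positive loops about $0$ and $1$, based in $(0,1)$.

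*At $z=0$.* Solutions are holomorphic in $s$ near $0$. The ODE for $r$ gives $r(is)=ir(s)$, so $z$ is a locally invertible holomorphic function of $s^4$. Hence $(M_0v)(s)=v(is)$. Its action on Cauchy data at $s=0$ shows that $M_0$ has eigenvalues $1,i,-1,-i$.

*At $z=1$.* Here $z$ is a locally invertible holomorphic function of $(s-\varpi/2)^2$. Hence $(M_1v)(s)=v(\varpi-s)$. This is an involution with eigenvalues $1,1,-1,-1$. In particular, the shift by $\varpi$ equals $M_0^2M_1$.

*At $z=\infty$.* This is a regular singular point. No two roots of $c$ differ by a multiple of $4$. So there is a Frobenius basis $z^{m/4}f_m(1/z)$, with $c(m)=0$ and $f_m$ holomorphic. The monodromy of a large positive circle is conjugate to $M_0M_1$. Therefore $M_0M_1$ has the eigenvalues $e^{i\pi m/2}$, namely
$$-i,\quad i,\quad ie^{i\psi},\quad ie^{-i\psi}.$$

The solution $p=z^{1/4}(1-z)^{1/2}$ satisfies $M_0p=ip$ and $M_1p=-p$. Pass to the three-dimensional quotient $\mathcal V/\mathbb Cp$. There the eigenvalues are
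$$M_0:\ 1,-1,-i;\qquad M_1:\ 1,1,-1;\qquad M_0M_1:\ i,\ ie^{\pm i\psi}.$$
On the quotient $M_0^2=I-iM_0+iM_0^{-1}$, as one checks on the three eigenvalues. Also $M_0^{-1}M_1=(M_1M_0)^{-1}$. Therefore
$$\operatorname{tr}(M_0^2M_1)=1-i\cdot i(1+2\cos\psi)+i\cdot(-i)(1+2\cos\psi)=3+4\cos\psi .$$
On the quotient, each of $M_0^2$ and $M_1$ fixes a plane pointwise and has determinant $-1$. Their product thus has a fixed vector and determinant $1$. Its eigenvalues are $1,\kappa,\kappa^{-1}$ with $\kappa+\kappa^{-1}=2+4\cos\psi$. The fourth eigenvalue on $\mathcal V$ is $1$, belonging to $p$.

Finally, $3<\sqrt{23/2}<4$ gives $\cos\psi>0$, so $\kappa+\kappa^{-1}>2$. ∎

### 3.3 Spectral stability

**Proposition 6.**

1. For $\mu\notin2\pi\mathbb Z$, the spectrum of $\mathcal L_\mu$ lies in $\{\operatorname{Re}\lambda>0\}$.
2. For $\mu=0$, the eigenvalue $0$ is algebraically simple, and all other eigenvalues have positive real part.
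3. The continuation $\lambda(\mu)$ of this zero eigenvalue satisfies $\lambda(\mu)=D\mu^2+O(\mu^4)$ with $D>0$.

*Proof.* Let $N(\mu)$ be the number of eigenvalues of $\mathcal L_\mu$ with $\operatorname{Re}\lambda\le0$, counted with algebraic multiplicity.

We first show $N(\mu)\le1$, by a trace argument of Ky Fan type. Otherwise there is a two-dimensional invariant space of smooth functions on which $\operatorname{Re}\operatorname{tr}\mathcal L_\mu\le0$. Choose an orthonormal basis $v_1,v_2$ of this space with $v_1'(0)=0$. Lemma 4 gives
$$\operatorname{Re}\operatorname{tr}\mathcal L_\mu=Q[v_1]+Q[v_2]\ge\frac{95}{16}-\frac{29}5=\frac{11}{80}>0,$$
a contradiction. Since $\mathcal L_0p=0$, this proves (2).

The antilinear map $v(s)\mapsto\overline{v(-s)}$ preserves (3) and commutes with $\mathcal L$. So the spectrum of $\mathcal L_\mu$ is invariant under complex conjugation. As $N(\mu)\le1$, there is no nonzero imaginary eigenvalue. By Lemma 5, zero is not an eigenvalue for $0<\mu<2\pi$. Hence $N$ is constant on $(0,2\pi)$.

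The operator $\mathcal L_\pi$ commutes with $s\mapsto-s$, so each of its eigenvalues has an even or an odd eigenfunction. Parts (2) and (3) of Lemma 4 then give $N(\pi)=0$. This proves (1).

The branch $\lambda(\mu)$ is real by conjugation symmetry. It is even because $s\mapsto-s$ exchanges $\mu$ and $-\mu$. So $\lambda(\mu)=D\mu^2+O(\mu^4)$, and $D\ge0$ by (1).

Let $M(\lambda)$ be the period-$\varpi$ monodromy matrix of the ODE $\mathcal Lv=\lambda v$, and put $G(\lambda,\mu)=\det(M(\lambda)-e^{i\mu})$. The function $G$ is smooth, and $G(\lambda(\mu),\mu)=0$. By Lemma 5 there are $c_1,c_2>0$ such that, for small $\mu$,
$$c_1\mu^2\le|G(0,\mu)|=|G(0,\mu)-G(\lambda(\mu),\mu)|\le c_2|\lambda(\mu)| .$$
Thus $D\neq0$. ∎

## 4. Precessing lemniscates

### Construction

As in [AW2], we obtain closed expanders from a symmetric family by imposing a rational closing angle. Here the base curve is the lemniscate. Put
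$$\beta_\alpha(u)=e^{i\alpha(u-\varpi/2)/(2\varpi)}\beta(u),$$
and let $\nu_\alpha$ be its unit normal. Both satisfy the relations (1).

Let $Y^j$ be the space of real $2\varpi$-periodic $C^j$ functions that are even about $\varpi/2$. For small $\alpha$ and small $v\in Y^4$, the curve $\gamma=\beta_\alpha+v\nu_\alpha$ is immersed and satisfies (1). Therefore
$$\Phi(\alpha,v)=F[\gamma]+\sigma\langle\gamma,\nu[\gamma]\rangle$$
defines a smooth map into $Y^0$, with $\Phi(0,0)=0$ and $D_v\Phi(0,0)=\mathcal L$.

The operator $\mathcal L:Y^4\to Y^0$ is a compact perturbation of $\partial^4+1$, so it is Fredholm of index zero. By Proposition 6 with $\mu=0$ and $\mu=\pi$, the $2\varpi$-periodic kernel of $\mathcal L$ is spanned by $p$. Since $p$ is odd about $\varpi/2$, the map $\mathcal L:Y^4\to Y^0$ is an isomorphism.

The implicit function theorem now gives expanders $\Gamma_\alpha=\beta_\alpha+v_\alpha\nu_\alpha$ satisfying (1), with $\Gamma_0=\beta$. They are smooth in $(\alpha,u)$ by ODE regularity.

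The integral of $k\,ds$ over a parameter interval of length $2\varpi$ is congruent to $\alpha$ modulo $2\pi$. It is continuous in $\alpha$ and vanishes at $\alpha=0$, so it equals $\alpha$. The curvature $3r$ of $\beta$ has exactly two zeros per period, both simple, and this persists for small $\alpha$. Thus $\Gamma_{\omega,n}$ is closed, has turning number $\omega$, and has exactly $2n$ inflection points.

### Spectral stability

The closed curves $\Gamma_{\omega,n}$ with $\omega\ne0$ become arbitrarily long as $\alpha\to0$. This is why we need all Floquet exponents, and the strict inequality $D>0$.

**Proposition 7.** If $\alpha_0$ is small enough, then for every $\Gamma=\Gamma_{\omega,n}$, zero is an algebraically simple eigenvalue of $\mathcal L_\Gamma$, and all other eigenvalues have positive real part.

*Proof.* Written in the parameter $u$, the operator $\mathcal L_{\Gamma_\alpha}$ has $2\varpi$-periodic coefficients that are smooth in $\alpha$. It commutes with $u\mapsto\varpi-u$. For $|\mu|\le\pi/2$, let $\mathcal K_{\alpha,\mu}$ be this operator acting on functions with $v(u+2\varpi)=e^{2i\mu}v(u)$. Then
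$$\mathcal K_{0,\mu}=\mathcal L_\mu\oplus\mathcal L_{\mu+\pi}.$$

By Proposition 6, there are $\eta,\varepsilon>0$ such that for $|\alpha|,|\mu|\le\varepsilon$, the operator $\mathcal K_{\alpha,\mu}$ has exactly one eigenvalue $\lambda(\alpha,\mu)$ in $\{\operatorname{Re}\lambda\le\eta\}$. This eigenvalue is algebraically simple and smooth in $(\alpha,\mu)$. It has three further properties.

- We have $\lambda(\alpha,0)=0$, because $\langle\Gamma_\alpha,\tau\rangle$ is a nonzero periodic null function.
- It is even in $\mu$, by the reflection symmetry.
- We have $\partial_\mu^2\lambda(0,0)=2D>0$.

After decreasing $\varepsilon$, Taylor's theorem therefore gives
$$\operatorname{Re}\lambda(\alpha,\mu)\ge\tfrac12D\mu^2\qquad(|\alpha|,|\mu|\le\varepsilon).$$

For $\varepsilon\le|\mu|\le\pi/2$, the spectrum of $\mathcal K_{0,\mu}$ lies in the open right half-plane. By compactness in $\mu$, there is $\alpha_0\in(0,\varepsilon)$ such that the same holds for $\mathcal K_{\alpha,\mu}$ whenever $|\alpha|<\alpha_0$.

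Finally, on $2n\varpi$-periodic functions, $\mathcal L_{\Gamma_\alpha}$ is the direct sum of the operators $\mathcal K_{\alpha,\mu}$ with $\mu\in\frac\pi n\mathbb Z\cap(-\frac\pi2,\frac\pi2]$. ∎

## 5. Nonlinear stability

We use the generalised principle of linearised stability.

**Theorem** (Prüss, Simonett and Zacher [PSZ, Theorem 2.1]). *Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces, $1<q<\infty$, and $X=(X_0,X_1)_{1-1/q,q}$. Consider $\dot w+\mathcal A(w)w=f(w)$, where $(\mathcal A,f)$ is a $C^1$ map from a neighbourhood of $0$ in $X$ to $\mathcal B(X_1,X_0)\times X_0$, and $\mathcal A(0)$ has maximal $L^q$-regularity. Let $0$ be an equilibrium, with linearisation $\dot w+\mathcal A_0w=0$. Assume:*

- *the equilibria near $0$ form a finite-dimensional $C^1$ manifold in $X_1$, with tangent space $\ker\mathcal A_0$ at $0$;*
- *zero is a semisimple eigenvalue of $\mathcal A_0$;*
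- *the rest of the spectrum of $\mathcal A_0$ has positive real part.*

*Then $0$ is stable in $X$. Every solution starting near $0$ is global and converges exponentially in $X$ to an equilibrium.*

One system will cover both closed curves and free boundary arcs. Let $\ell=2n\varpi$ and $\Gamma(u)=-i\Gamma_{\omega,n}(u+\varpi/2)$, with unit normal $\nu_\Gamma$. Consider the curves
$$\tilde\gamma(u)=\Gamma(u)+v(u)\nu_\Gamma(u)+d\,\frac u\ell,\tag{5}$$
where $v$ is $\ell$-periodic and $d\in\mathbb R$. They satisfy $\tilde\gamma(u+\ell)=\tilde\gamma(u)+d$.

Put $T=\sigma^{-1}\log\rho(t)$. Then $\rho(t)\tilde\gamma(\cdot,T)$ is a free elastic flow exactly when
$$\langle\tilde\gamma_T+\sigma\tilde\gamma,\nu[\tilde\gamma]\rangle=-F[\tilde\gamma].$$
This holds if
$$v_T=-\sigma v-\frac{F[\tilde\gamma]+\sigma\langle\Gamma,\nu[\tilde\gamma]\rangle}{\langle\nu_\Gamma,\nu[\tilde\gamma]\rangle},\qquad d_T=-\sigma d .\tag{6}$$
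The first equation has the form
$$v_T=-|\tilde\gamma_u|^{-4}v_{uuuu}+f(u,d,v,v_u,v_{uu},v_{uuu}),$$
with $f$ smooth and $\ell$-periodic in $u$.

Take $q=6$, $X_0=L^6\times\mathbb R$ and $X_1=W^{4,6}\times\mathbb R$, with function spaces over $\mathbb R/\ell\mathbb Z$. Then $X=W^{10/3,6}\times\mathbb R$ embeds in $C^{3,1/6}\times\mathbb R$, so the required maps are smooth. The principal part is a uniformly elliptic operator on a circle, so it has maximal regularity.

The linearisation of (6) at $(0,0)$ is triangular:
$$\mathcal A_0(v,d)=(\mathcal L_\Gamma v+d\,g,\ \sigma d)$$
for some smooth function $g$. By Proposition 7, zero is an algebraically simple eigenvalue of $\mathcal A_0$, and the rest of its spectrum has positive real part.

The rotations $e^{i\varphi}\Gamma$ give a curve of equilibria $(v_\varphi,0)$ with
$$v_\varphi=\varphi\langle\Gamma,\tau\rangle+O(\varphi^2).\tag{7}$$
This curve is tangent to $\ker\mathcal A_0$. By Lyapunov–Schmidt reduction, all nearby equilibria lie on a single curve parametrised by $\ker\mathcal A_0$. So they are exactly these rotations.

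The cited theorem now applies. Small solutions of (6) are global, remain small, and converge exponentially in $X$ to some $(v_\varphi,0)$ with $\varphi$ small. Interior parabolic regularity bounds every $C^j$ norm of $v$, uniformly for $T\ge1$. Interpolation then gives exponential convergence in every $C^j$, with a common exponent. Exponential decay in $T$ is decay of order $t^{-\delta}$.

**Proof of Theorem 1.** The family and its geometric properties were obtained in §4. A closed curve that is $C^4$-close to $\Gamma$ can be written in the form (5), with $d=0$ and $v$ small in $C^4$. The preceding argument shows that $\Gamma$, and hence its rotation $\Gamma_{\omega,n}$, is stable. ∎

**Proof of Theorem 2.** By (1), $\Gamma(-u)=-\overline{\Gamma(u)}$, and the same holds for $\nu_\Gamma$. If $v$ is even, the curve (5) therefore satisfies
$$\tilde\gamma(-u)=-\overline{\tilde\gamma(u)},\qquad \tilde\gamma(\ell-u)=d-\overline{\tilde\gamma(u)} .$$
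Its restriction to $[0,\ell/2]$ then meets the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=d/2$ perpendicularly, with $k_s=0$.

Let $U$ be the set of $\gamma_0\in\mathcal X$ such that, for some $\varepsilon>0$, the arc $\varepsilon(\gamma_0+1)$ lies in a fixed small open $C^4$-neighbourhood of $\Gamma|_{[0,\ell/2]}$. This set is open. It is nonempty, as (5) with $v=0$ and small $d=4\varepsilon$ shows.

Let $\gamma_0\in U$. Since $\nu_\Gamma$ is vertical at both ends, $\varepsilon(\gamma_0+1)$ has the form (5) on $[0,\ell/2]$, with $d=4\varepsilon$ and $v$ both small. By the boundary conditions, repeated reflection in the two lines produces a $C^4$ curve. So the even $\ell$-periodic extension of $v$ is small in $C^4$.

Solve (6) with these data. By symmetry and uniqueness, $v$ remains even. Also $\rho(t)d(T)=4\varepsilon$ is constant, so the supporting lines of the unrescaled flow do not move. The limit $v_\varphi$ is even, whereas $\langle\Gamma,\tau\rangle$ is odd and nonzero. Hence $\varphi=0$ by (7).

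By scaling, the free boundary flow starting at $\gamma_0$ is
$$\gamma(t)=\varepsilon^{-1}\rho(\varepsilon^4t)\,\tilde\gamma\big(\cdot,T(\varepsilon^4t)\big)\big|_{[0,\ell/2]}-1 .$$
Since $\varepsilon^{-1}\rho(\varepsilon^4t)/\rho(t)=1+O(1/t)$, the theorem follows. ∎

## 6. The basin of the straight segment

We use the following results on the free boundary flow from [D+, §§1, 2 and 4].

- It exists uniquely for all time, with $dE/dt=-\int F^2ds$ and $L(t+h)\le L(t)+(h+\frac12)E(t)$.
- Its equilibria are the horizontal segments and the arcs made of $m\ge1$ half-periods of the rectangular elastica. The latter have energy $m^2E_*$.
- If $E(0)<E_*$ and the length stays bounded, the flow converges smoothly to a horizontal segment.

Part (a) is a potential-well argument in the style of Payne and Sattinger. An energy threshold for graphicality of complete curves appears in [MR].

**Proof of Theorem 3(a).** Suppose that $\gamma\in\mathcal X$ has $\operatorname{Re}\tau\ge0$. Its tangent angle $\theta\in[-\pi/2,\pi/2]$ vanishes at both ends, and $\int\cos\theta\,ds=2$. With $\Theta=\max|\theta|$, the Cauchy–Schwarz inequality gives
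$$4E=\int\theta'^2ds\int\cos\theta\,ds\ge\Big(\int\sqrt{\cos\theta}\,|\theta'|\,ds\Big)^2\ge4\Big(\int_0^\Theta\sqrt{\cos\theta}\,d\theta\Big)^2 .\tag{8}$$
So $E<E_*$ forces $\Theta<\pi/2$. Hence the graphs form an open and closed subset of $\{E<E_*\}\subset\mathcal X$. The flow preserves both this subset and its complement.

If $\gamma_0$ is a graph, then (8) gives $\Theta(t)\le\Theta_0<\pi/2$ for all $t$. Thus $L(t)\le2/\cos\Theta_0$, and the flow converges to a segment.

Now let $\gamma_0$ not be a graph, and suppose $\liminf_{t\to\infty}L(t)<\infty$. The length estimate and the energy identity provide times $t_j\to\infty$ at which $L$ is bounded and $\|F\|_{L^2}\to0$.

The vector $J=\frac12k^2\tau+k'\nu$ satisfies $J'=F\nu$ and is horizontal at the ends. So at time $t_j$ we have $J=c_j+o(1)$ uniformly, with $c_j\in\mathbb R$. Since
$$E=\int\langle J,\tau\rangle\,ds=2c_j+o(1),$$
the vectors $J$ are uniformly bounded. Thus $k$ and $k'$ are bounded, and $k''$ is bounded in $L^2$.

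After vertical translation, a subsequence converges in $C^3$ to an equilibrium of energy less than $E_*$. This must be a segment. So $\gamma(t_j)$ is a graph for some $j$, a contradiction. ∎

**Proof of Theorem 3(b).** On $\gamma_*$ we have $k''=-\frac12k^3$. The curvature has a single, simple zero $s_0$. After a reflection we may assume $\theta(s_0)=\pi/2$.

The operator $H$ in (2), with boundary conditions $v'=v'''=0$, is self-adjoint and is the Hessian of $E$ at $\gamma_*$. Small normal graphs over $\gamma_*$ with these boundary conditions belong to $\mathcal X$ [D+, §2.2].

The function $k$ satisfies the boundary conditions, and
$$Hk=(5k'^2-k^4)\,k,\qquad \langle Hk,k\rangle=-\tfrac16\int k^6ds<0 .$$
Here we used $\int k^2k'^2\,ds=\frac16\int k^6ds$. The factor $5k'^2-k^4$ takes both signs, so $k$ is not an eigenfunction.

Next apply (4) on each side of $s_0$, with $V=3k'^2-\frac12k^4$, $A=-k'/k$ and $B=k^2$. Then $C=-3kk'$ and $P=R=0$. If $v'(s_0)=0$, all boundary terms vanish, and so $\langle Hv,v\rangle\ge0$.

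It follows that $H$ has exactly one negative eigenvalue $-\lambda$, and that it is simple. Its unit eigenfunction $f$ can be chosen with $f'(s_0)>0$.

Put $w=k-\langle k,f\rangle f$, which is nonzero. Choose $a$ so large that $v=f+aw$ satisfies $\langle k,v\rangle>0$. The curves $\gamma_\varepsilon=\gamma_*+\varepsilon v\nu\in\mathcal X$ have $\int k\,ds=0$. Since $\gamma_*$ is critical for $E$,
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}(LE)[\gamma_\varepsilon]=-E_*\langle k,v\rangle<0 .$$
Thus $(LE)[\gamma_\varepsilon]<2\pi$ for small $\varepsilon>0$.

Because $w\perp f$, we have $e^{-tH}v=e^{\lambda t}f+O(1)$ in $W^{4,2}$. Fix $t_1$ so large that $v_1=e^{-t_1H}v$ satisfies
$$\langle Hv_1,v_1\rangle<0,\qquad v_1'(s_0)>0 .$$
Solutions of the quasilinear parabolic equation for the normal height depend differentiably on their initial data over bounded time intervals. So at time $t_1$, the flow of $\gamma_\varepsilon$ is the normal graph over $\gamma_*$ of $\varepsilon v_1+o(\varepsilon)$, with the error measured in $C^3$.

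For small $\varepsilon>0$, this curve has energy
$$E_*+\tfrac12\varepsilon^2\langle Hv_1,v_1\rangle+o(\varepsilon^2)<E_* .$$
Its tangent angle at $s_0$ is $\frac\pi2+\varepsilon v_1'(s_0)+o(\varepsilon)$, slightly above $\frac\pi2$, so $\operatorname{Re}\tau<0$ there. By part (a), $L(t)\to\infty$. ∎
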